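# The Dijkgraaf–Vafa Conjecture for Sp(N) with Antisymmetric Matter, at All Ranks and All Orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kraus and Shigemori found that for $Sp(4)$, $Sp(6)$ and $Sp(8)$ with an antisymmetric tensor, the one-cut matrix model departs from the dynamically generated superpotential at $h=N/2+1$ loops. A corrected rule, which keeps a glueball for each $Sp(0)$ factor, was later proposed and tested in low rank examples. We derive this rule from the gauge theory for every $N$, every polynomial superpotential and every breaking pattern, to all orders. The key step is that the $F$-flatness conditions are equivalent to a polynomial Pell equation, which also describes the extrema of the glueball superpotential. We then compute the original discrepancy. For a general superpotential it is a single contour integral, correct from $h$ through $2h-1$ loops. For a cubic superpotential, traceful or traceless, we obtain the gauge theory answer exactly in terms of theta functions of nome $p=t^{h+1}$. The one-cut answer follows by putting $p=0$ at fixed $t$.

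## 1. Introduction

Dijkgraaf and Vafa [1] proposed that the superpotential of an $\mathcal N=1$ gauge theory can be found by extremizing a glueball superpotential computed from a matrix model. The $Sp(N)$ theory with an antisymmetric tensor is a sharp test of this idea, because its dynamical superpotential is known independently, from confinement in the theory with six fundamentals [3,4]. Kraus and Shigemori [2] carried out the test for $N=4,6,8$ with a cubic interaction. In each case the two answers first differed at order $\Lambda^{3h}$, where $h=N/2+1$, and in the traceful and traceless examples they computed to that order the coefficient was one.

The mismatch was confirmed using Konishi anomalies [5], and attention turned to the $Sp(0)$ factors at unoccupied critical points [6]. Cachazo [7] found that the corresponding cuts do not close. Assuming that the periods of the resolvent are integers, he mapped the problem to a unitary theory with an adjoint, and recovered the gauge theory series for $N\le 8$ and a cubic interaction to the orders computed. Intriligator, Kraus, Ryzhov, Shigemori and Vafa [8] derived the corrected rule from geometric transitions: keep a glueball for each $Sp(0)$ and extremize over it. See also [9].

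Two questions remain. First, the string construction refers to a particular ultraviolet completion, and [8] stresses that this need not agree with the ordinary gauge theory. To our knowledge, agreement with the dynamical superpotential has been established only in examples. Second, the discrepancy of [2] is known only through the first terms of a series. We settle both, with the following results.

- For every even $N\geq 2$ and every polynomial superpotential, the gauge theory vacua correspond one to one with the solutions of a Pell equation. This holds at any coupling.
- Consequently the corrected matrix model gives all the vacua, with exactly the right superpotential, for every breaking pattern. The integrality assumed in [7] is derived.
- The discrepancy of the one-cut model is given by (5.2) for an arbitrary superpotential, with an error of order $\Lambda^{6h}$.
- For the cubic theories of [2], the gauge theory answer is given by (5.5)–(5.7) for all $N$ and to all orders.

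Along the way we find the confining superpotential with six fundamentals for all $N$. It was listed for $N\le8$ in [2–4].

Our gauge theory input is that of [2]: the confined description of [3,4], together with holomorphy and symmetries. We use no string duality and no anomaly equation on the gauge theory side.

Section 2 reduces the matrix model with all its cuts to the Pell equation, and section 3 treats the one-cut model. Section 4 solves the gauge theory, and section 5 compares the results. The appendices contain the elliptic solution, the confining superpotential, and checks against published series.

## 2. Reduction of the matrix model to a Pell equation

This section adapts to our setting the argument given for $U(N)$ in [10,11].

### 2.1. Basic setup

Our convention is $Sp(2)\approx SU(2)$. Let $A$ be the antisymmetric tensor and $\Phi=AJ$. The eigenvalues of $\Phi$ come in equal pairs, which we call $a_1,\dots,a_r$, with $r=N/2$. We take

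$$W_{\rm tree}=\tfrac12{\rm Tr}\,V(\Phi)=\sum_{i=1}^rV(a_i),\qquad V'(x)=\gamma\prod_{i=1}^n(x-b_i),\tag{2.1}$$

with $\gamma\ne0$. Except in sections 4.1 and 4.2, the $b_i$ are distinct. A classical vacuum has $r_i$ of the $a$'s at $b_i$, and unbroken group $\prod Sp(2r_i)$. We define

$$h=r+1,\qquad h_i=r_i+1,\qquad K=\sum_i h_i=r+n .$$

The instanton factor is called $\kappa^2$. It is normalized so that in the unbroken vacuum, $r_1=r$, the low energy scale is

$$\Lambda^{3h}=\mu^{r-1}\kappa^2,\qquad \mu=V''(b_1).\tag{2.2}$$

Every $\oint$ includes a factor $1/2\pi i$, and $\oint_\infty$ runs counterclockwise around a large circle.

The planar resolvent is $R=\frac12(V'-y)$, where

$$y^2=F(x)=V'(x)^2+f(x),\qquad \deg f\le n-1 .$$

For small $f$ there is a cut near each $b_i$, with an endpoint $e_i$ and a surrounding contour $A_i$. The glueballs $S_i=\oint_{A_i}R\,dx$ are coordinates on the space of small $f$. With $S=\sum S_i$ we have $y=V'-2S/x+\cdots$ at infinity. We will need

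$$\omega=\sum_ih_i\frac{\partial R}{\partial S_i}\,dx,\qquad \varphi=\exp\int\omega,\qquad \varphi\sim\gamma x^K\quad(x\to\infty).\tag{2.3}$$

Thus $\omega$ is the unique form $({\rm polynomial\ of\ degree}<n)\,dx/y$ with $\oint_{A_i}\omega=h_i$. The function $\varphi$ is single valued on the first sheet.

The corrected rule of [7,8] is to extremize, over all $n$ glueballs,

$$\mathcal W=\sum_ih_i\Pi_i+S\ln\frac{\kappa^2}{\gamma^2}-\sum_iV(b_i),\qquad 
\Pi_i=\lim_{X\to\infty}\Big[V(X)-2S\ln X-\int_{e_i}^Xy\,dx\Big].\tag{2.4}$$

The branches of the logarithms label the vacua. We use three standard facts about the planar free energy $\mathcal F$ [1,10]. First, $\Pi_i=\partial\mathcal F/\partial S_i$. Second, $\delta\mathcal F=\oint_\infty\delta V\,R\,dx$ at fixed $S_i$. Third, for small $S_i$,

$$\mathcal W=\sum_ir_iV(b_i)+\sum_ih_iS_i\Big(1-\ln\frac{S_i}{\Lambda_i^3}\Big)+W^{\rm pert},\tag{2.5}$$

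where $W^{\rm pert}$ is a convergent series starting at second order in the $S_i$, and

$$\Lambda_i^{3h_i}=\kappa^2\gamma^{-2}\,V''(b_i)^{h_i}\prod_{j\ne i}(b_i-b_j)^{-2h_j}.$$

### 2.2. The extrema

Since $\partial\Pi_i/\partial S_j$ is symmetric,

$$\sum_ih_i\frac{\partial\Pi_i}{\partial S_j}=\lim_{X\to\infty}\Big[2\int_{e_j}^X\omega-2K\ln X\Big]=2\ln\frac{\gamma}{\varphi(e_j)} .$$

Therefore

$$\frac{\partial\mathcal W}{\partial S_j}=\ln\frac{\kappa^2}{\varphi(e_j)^2}.\tag{2.6}$$

By (2.5), the extremum equations read $S_i^{h_i}=\Lambda_i^{3h_i}\exp(\partial W^{\rm pert}/\partial S_i)$. For small $\kappa\neq0$ the implicit function theorem gives exactly $\prod h_i$ small solutions, all with $S_i\ne0$.

The form $\omega$ changes sign across a cut, so the two boundary values of $\varphi$ on the $j$th cut have product $\varphi(e_j)^2$. At an extremum this product is $\kappa^2$ on every cut. Hence

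$$Y=\varphi+\frac{\kappa^2}{\varphi},\qquad P=\frac1y\Big(\varphi-\frac{\kappa^2}{\varphi}\Big)$$

have no cuts. They are regular at the branch points, and so they are polynomials. They satisfy

$$\boxed{\;Y^2-\big(V'^2+f\big)P^2=4\kappa^2,\qquad P=x^r+\cdots,\quad Y=\gamma x^K+\cdots,\quad \deg f\le n-1 .\;}\tag{2.7}$$

This is a polynomial Pell equation. It is also the factorization condition for the curve of $U(K)$.

To evaluate $\mathcal W$, note that it is homogeneous of degree one in $(V,\kappa,S_i)$. At an extremum, Euler's identity gives

$$\mathcal W=\oint_\infty V\omega-\sum_iV(b_i),$$

the contributions of $\kappa$ and $\gamma$ in the logarithm having cancelled. From $\varphi=yP+\kappa^2/\varphi$ we have

$$\omega=\frac{dP}{P}+\frac{dy}{y}+O(x^{-2K-1})\,dx .$$

The last term does not contribute to the integral. Since $y/V'=1-2S/(\gamma x^{n+1})+\cdots$, an integration by parts gives $\oint_\infty V\,dy/y=\sum V(b_i)+2S$. Thus

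$$\mathcal W=\sum_{P(a)=0}V(a)+2S,\tag{2.8}$$

with zeros counted by multiplicity.

**Summary:** Each extremum of (2.4) gives a solution of (2.7), and the extremal value is (2.8).

## 3. Results from the one-cut matrix model

### 3.1. Closing the empty cuts

The calculation in [2] amounts to setting $S_j=0$ whenever $r_j=0$ [8]. One can see this by varying the couplings in (2.4), which gives

$$\delta\mathcal W=\oint_\infty\delta V\Big(\omega-\frac{dy}y\Big).\tag{3.1}$$

When an empty cut closes to a point $x_j$, both $\omega$ and $dy/y$ have residue one there, so their difference is regular. In the unbroken vacuum, $2(\omega-dy/y)$ is then the one-cut resolvent of [5], which sums the diagrams of [2]. The disconnected diagrams of the traceless theory are included by adding $\lambda x$ to $V$ and extremizing over $\lambda$ [5].

We call the extremum with the empty cuts closed $W^{\rm DV}$, and write $y_0,\varphi_0$ for $y,\varphi$ on the corresponding curve. The function $\varphi_0$ has a simple zero at each $x_j$.

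In the unbroken vacuum it is elementary. Map the outside of the cut to $|w|>1$ by $x=x_c+\rho(w+1/w)$, and let $w_j$ be the image of $x_j$. Then

$$\varphi_0=\gamma\rho^Kw^K\prod_{j=2}^n\frac{1-w_j/w}{1-1/(ww_j)} .\tag{3.2}$$

Indeed, this has the required zeros and growth, and $\varphi_0(w)\varphi_0(1/w)$ is constant. The extremum condition (2.6) becomes $\kappa^2=\gamma^2\rho^{2K}\prod w_j^2$.

### 3.2. The effect of reopening them

Let an empty cut have endpoints $x_j\pm2s$, and put $x-x_j=u+s^2/u$. Near the cut,

$$y=(u-s^2/u)\,\hat y(x),\qquad \omega=\hat c(x)\,\frac{du}u,$$

with $\hat y$ and $\hat c$ holomorphic. The first formula gives $S_j=\hat y(x_j)s^2+O(s^4)$.

The Laurent series of $\hat c$ in $u$ is invariant under $u\to s^2/u$, and its constant term is $h_j=1$. Hence

$$\varphi=Cu\,\exp\sum_{k\ge1}d_k\big(u^k-s^{2k}u^{-k}\big),\qquad \varphi(e_j)=Cs .$$

As the empty cuts close, $C\to\varphi_0'(x_j)$ and $\hat y(x_j)\to y_0'(x_j)$. So (2.6) becomes $\partial\mathcal W/\partial S_j=\ln(\sigma_j/S_j)$, up to terms that vanish with the empty glueballs, where

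$$\sigma_j=\frac{\kappa^2\,y_0'(x_j)}{\varphi_0'(x_j)^2}=\mathop{\rm Res}_{x=x_j}\frac{\kappa^2y_0}{\varphi_0^2}.\tag{3.3}$$

Combining this with (2.5), and letting $j,k$ run over the empty cuts, we have

$$\mathcal W=\mathcal W\big|_{S_j=0}+\sum_jS_j\Big(1+\ln\frac{\sigma_j}{S_j}\Big)+O(S_jS_k).$$

Here $\sigma_j/\kappa^2$ is analytic in the occupied glueballs. Integrating out the $S_j$ therefore adds $\sum\sigma_j+O(\kappa^4)$. This shifts the logarithm of each occupied glueball by $O(\kappa^2)$, which changes the extremal value only at $O(\kappa^4)$.

Finally, $y_0/\varphi_0^2$ falls off as $x^{-N-n}$. The sum of the residues (3.3) is thus minus the integral around the open cuts, and

$$\mathcal W_{\rm extremum}=W^{\rm DV}-\kappa^2\oint_{\rm open\ cuts}\frac{y_0\,dx}{\varphi_0^2}+O(\kappa^4).\tag{3.4}$$

The same formula holds in the traceless theory whenever the classical extremum in $\lambda$ is nondegenerate, since $\lambda$ then also shifts by $O(\kappa^2)$. This is so in the unbroken vacuum at $b_1=0$, where the classical value is $-r\lambda^2/2\mu+\cdots$.

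### 3.3. Cubic superpotential

The theories of [2] have $W_{\rm tree}=\frac m2{\rm Tr}\,\Phi^2+\frac g3{\rm Tr}\,\Phi^3$, so $\mu=2m$ and $\gamma=2g$. Define

$$\alpha=\frac{g^2}{2m^3},\qquad z=\alpha\Lambda^3,\qquad 
Q(t)=\begin{cases}1+10t+t^2&\text{traceful,}\\[2pt] \big(1+(1+\tfrac8N)\,t\big)^2&\text{traceless.}\end{cases}$$

In appendix A we show that in the unbroken vacuum the one-cut solution is

$$z=t\,Q^{-(h+1)/h},\qquad \alpha S=t(1+t)\,Q^{-3/2},\qquad \alpha\sigma_2=-t^h(1-t)^5Q^{-3/2}.\tag{3.5}$$

The superpotential follows from $z\,\partial_zW=hS$.

More generally, suppose $\alpha S=\mathcal A(t)$ and $z=t/\mathcal B(t)$. Lagrange inversion then gives

$$\alpha W=\sum_{k\geq1} w_kz^k,\qquad w_k=\frac h{k^2}\,[t^{k-1}]\;\mathcal A'(t)\,\mathcal B(t)^k ,\tag{3.6}$$

where $[t^j]$ denotes the coefficient of $t^j$. In the traceful case, for example,

$$w_k^{\rm DV}=\frac h{k^2}\,[t^{k-1}]\,(1-t)^3(1+10t+t^2)^{\,k+k/h-5/2}.\tag{3.7}$$

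## 4. Gauge theory: Sp(N) with antisymmetric matter for all N

We now start afresh, with no reference to the matrix model.

### 4.1. The dynamical superpotential

As coordinates on the moduli space we use the coefficients of

$$P(x)=\prod_{i=1}^r(x-a_i)=\sqrt{\det(x-\Phi)} .$$

In appendix B we carry out the procedure of [3,4] for all $N$, and obtain

$$W_{\rm dyn}=2\kappa\oint\frac{\epsilon(x)\,dx}{P(x)} .\tag{4.1}$$

The contour surrounds the zeros of $P$. The function $\epsilon(x)$ equals $+1$ or $-1$ in a neighborhood of each distinct zero, and the choice of signs specifies the branch.

For simple zeros, (4.1) is $2\kappa\sum\epsilon_i/P'(a_i)$. This is the known result of gaugino condensation in the unbroken $SU(2)^r$ [12,13]. The derivation in appendix B also covers multiple zeros, which we need in order not to miss any vacua.

The full superpotential is

$$W=\oint\frac{V P'+2\kappa\,\epsilon}{P}\,dx .\tag{4.2}$$

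There are no further terms, by the usual argument [15]. Give $A$ zero $R$-charge. Then $\kappa$ and all couplings in $V$ have charge two, and a term of charge two that is regular as $\kappa$ and $V$ go to zero must be linear in them. In particular, the classical expressions for ${\rm Tr}\,\Phi^k$ with $k>r$ may be used in (4.2).

### 4.2. The F-flatness conditions

Let $\kappa\ne0$. We write $A\equiv B\ ({\rm mod}\ P^k)$ if $(A-B)/P^k$ is holomorphic near the zeros of $P$. Varying $P$ in (4.2) and integrating by parts gives

$$\delta W=-\oint\delta P\;\frac{V'P+2\kappa\epsilon}{P^2}\,dx,\qquad \deg\delta P\le r-1 .$$

By Hermite interpolation there is a unique polynomial $H$ of degree less than $2r$ with

$$H\equiv V'P+2\kappa\epsilon\pmod{P^2}.\tag{4.3}$$

Replacing the numerator by $H$ lets us move the contour to infinity:

$$\delta W=-\oint_\infty\delta P\,\frac{H}{P^2}\,dx .$$

This vanishes for $\delta P=1,x,\dots,x^{r-1}$ exactly when $H/P^2=O(x^{-r-1})$. All the $F$-flatness conditions are therefore contained in

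$$\deg H\le r-1 .\tag{4.4}$$

**From a vacuum to the Pell equation.** Suppose (4.4) holds, and put

$$Y=V'P-H .$$

Then $Y\equiv-2\kappa\epsilon\ ({\rm mod}\ P^2)$. Squaring removes the signs, so $Y^2-4\kappa^2=P^2F$ for some polynomial $F$. Expanding at infinity,

$$F=\Big(V'-\frac HP\Big)^2-\frac{4\kappa^2}{P^2}=V'^2-2\gamma H_{r-1}\,x^{n-1}+\cdots,$$

where $H_{r-1}$ is the coefficient of $x^{r-1}$ in $H$. Thus $F=V'^2+f$ with $\deg f\le n-1$, which is (2.7).

The same expansion shows that $\sqrt F=V'-2S/x+\cdots$ with $2S=H_{r-1}$. On the other hand, (4.3) gives $H_{r-1}=\oint H\,dx/P=W_{\rm dyn}$. So the value of the superpotential in the vacuum is

$$W^{\rm gt}=\sum_{P(a)=0}V(a)+2S .\tag{4.5}$$

**From the Pell equation to a vacuum.** Given a solution of (2.7), define $H=V'P-Y$. Then

$$H\,(V'P+Y)=-fP^2-4\kappa^2 .$$

The right side has degree at most $2r+n-1$, and $V'P+Y$ has degree $r+n$. Hence $\deg H\le r-1$.

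Next, $P^2$ divides $(Y-2\kappa)(Y+2\kappa)$, and these two factors have no common zero. So there is a unique choice of signs with $Y\equiv-2\kappa\epsilon\ ({\rm mod}\ P^2)$. For this choice (4.3) and (4.4) hold, and $(P,\epsilon)$ is a vacuum.

The two constructions are inverse to each other. Note that (2.7) contains only $\kappa^2$, as it must, since $\kappa\to-\kappa$ just reverses all the signs $\epsilon$. The possible doubling of vacua left open in [7] therefore does not occur.

### 4.3. Weak coupling

It remains to show that every solution of (2.7) at small $\kappa$ is one of the extrema found in section 2.

Differentiating (2.7) shows that $P$ divides $YY'$. Since $P$ and $Y$ are coprime, $P$ divides $Y'$. Every vacuum therefore satisfies the closed conditions

$$Y=V'P-H,\qquad \deg H\le r-1,\qquad P^2\,\big|\,Y^2-4\kappa^2,\qquad P\,\big|\,Y' .\tag{4.6}$$

At $\kappa=0$ the third condition gives $P\,|\,H$, so $H=0$. The fourth then says that $V'P'/P$ is a polynomial, so every zero of $P$ is a zero of $V'$.

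No solution can run off to infinity as $\kappa\to0$. To see this, note that (4.6) is invariant under rescaling $x$ at fixed $\gamma$, with $\kappa$ and the lower coefficients of $V'$, $P$ and $H$ all carrying positive weight. Given an unbounded sequence of solutions, rescale so that the largest of the coefficients of $P-x^r$ and $H$ has modulus one. A subsequence converges to a solution with $V'=\gamma x^n$, $\kappa=0$ and $(P,H)\ne(x^r,0)$. This contradicts the previous paragraph.

For small $\kappa$, every vacuum is therefore close to

$$P=\prod_i(x-b_i)^{r_i},\qquad Y=\gamma\prod_i(x-b_i)^{r_i+1},\qquad f=0,$$

for some breaking pattern.

Now put $y^2=F$ and $\varphi=\frac12(Y+yP)$, so that $\varphi\cdot\frac12(Y-yP)=\kappa^2$. On a fixed circle $A_i$ around $b_i$ we have $\varphi\approx Y$, so $\varphi$ winds $r_i+1$ times.

This forces every cut to be open. If the two zeros of $F$ near $b_i$ coincided, $\varphi$ would be holomorphic and nowhere zero inside $A_i$, and its winding number would vanish. That is impossible even when $r_i=0$.

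Finally,

$$\frac{d\varphi}\varphi=\frac{Y'}{P}\,\frac{dx}y .$$

Here $Y'/P$ is a polynomial of degree $n-1$, and the $A_i$ periods are $h_i$. So this form is the $\omega$ of (2.3). All its periods are integers, because $\varphi$ is meromorphic on the curve. At a branch point $\varphi^2=Y^2/4=\kappa^2$, which by (2.6) is the extremum condition for $\mathcal W$.

### 4.4. Traceless case

The trace of $\Phi$ is a decoupled singlet when $V=0$, and accordingly (4.1) is invariant under a common shift of the $a_i$. We impose $\sum a_i=0$ by adding $\lambda x$ to $V$. Everything above holds for each $\lambda$ for which the $b_i$ are distinct, and the last step is to extremize over $\lambda$, just as in the matrix model.

**Summary:** For any $\kappa\ne0$, the vacua are in bijection with the solutions of (2.7), and the superpotential is (4.5). For small $\kappa$, each of them is an extremum of (2.4).

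## 5. Comparison and Discussion

### 5.1. The matrix model with all its cuts

Equations (2.8) and (4.5) are identical. For every $N$, every $V$ with distinct critical points, and all sufficiently small $\kappa\ne0$, the gauge theory vacua with unbroken group $\prod Sp(2r_i)$ are thus precisely the $\prod(r_i+1)$ extrema of (2.4), and

$$\boxed{\,W^{\rm gt}=\mathcal W_{\rm extremum}\,}\tag{5.1}$$

with no remainder. There are no other vacua. The equality extends to larger $\kappa$ by analytic continuation.

The dictionary is simple. The characteristic polynomial of the antisymmetric tensor is the polynomial whose zeros are the double points of the $U(N/2+n)$ curve, and the dynamical superpotential is $2S$.

### 5.2. The discrepancy for a general superpotential

As in [2], define $\Delta W=W^{\rm DV}-W^{\rm gt}$. From (3.4) and (5.1),

$$\boxed{\,\Delta W=\kappa^2\oint_{\rm open\ cuts}\frac{y_0\,dx}{\varphi_0^2}+O(\kappa^4).\,}\tag{5.2}$$

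In the unbroken vacuum $\kappa^2\propto\Lambda^{3h}$, and $\varphi_0$ is given by (3.2). So (5.2) determines all terms from $\Lambda^{3h}$ through $\Lambda^{3(2h-1)}$ using one-cut data alone.

For the first term we may replace $y_0$ by $V'$ and $\varphi_0$ by $V'\,(x-b_1)^r$. Taking $b_1=0$, we find

$$\Delta W=\frac{\Lambda^{3h}}{\mu^{r-1}}\;[x^N]\,\frac{x}{V'(x)}+O(\Lambda^{3h+3}).\tag{5.3}$$

For the cubic, $x/V'=1/(\mu+\gamma x)$, and the first term is $\alpha^{h-1}\Lambda^{3h}$. The unit coefficient seen in [2] therefore holds for every $N$.

For $V'=\mu x+\gamma x^n$, the term (5.3) is nonzero exactly when $n-1$ divides $N$. It is of first order in $\gamma$ when $n=N+1$, which includes the $\Phi^6$ interaction in $Sp(4)$ discussed in [2].

### 5.3. The cubic theory to all orders

Substituting (3.5), the discrepancy for the cubic is

$$\alpha\,\Delta W=z^h\,(1-t)^5\,Q(t)^{\,h-1/2}+O(z^{2h}),\qquad z=t\,Q^{-(h+1)/h}.\tag{5.4}$$

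Its first two terms are $z^h(1+5Nz)$ in the traceful case, and $z^h\big(1+(N+4+8/N)z\big)$ in the traceless case.

In fact the cubic theory can be solved exactly. Define

$$\theta(w)=\prod_{k\ge0}(1-p^kw)(1-p^{k+1}/w),\qquad \eta=\prod_{k\ge1}(1-p^k),$$

$$G=\tfrac12-w\partial_w\ln\theta,\qquad \wp=w\partial_wG+\tfrac1{12}-2\sum_{k\ge1}\frac{p^k}{(1-p^k)^2},\qquad \wp'=w\partial_w\wp .$$

The derivatives are taken at fixed $p$. Afterwards we set

$$w=t,\qquad p=t^{h+1},\qquad 
L=\begin{cases}\sqrt{12\wp}&\text{traceful,}\\[2pt] \frac2r\big((h+1)G-1\big)&\text{traceless,}\end{cases}\tag{5.5}$$

so that $L=1+O(t)$. Appendix A shows that the unbroken vacuum of the gauge theory is given by

$$z=t\Big(\frac{\eta^2}{L\,\theta}\Big)^{2(h+1)/h},\qquad \alpha S=\frac{\wp'}{L^3},\tag{5.6}$$

$$\alpha W^{\rm gt}=\frac r{12}+\frac{2(h+1)}3\,\frac{\wp'}{L^3}+\big((h+1)G-1\big)\Big(\frac{\wp}{L^3}-\frac1{4L}\Big).\tag{5.7}$$

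Inserting (5.6) in (3.6) gives every coefficient of $W^{\rm gt}$ for every $N$.

Putting $p=0$ at fixed $t$ in (5.6) gives back the one-cut solution (3.5). The first terms lost in doing so are proportional to $p/t=t^h$. This is why the two series share exactly their first $h-1$ coefficients, and why the gauge theory results in [2] seemed to have no pattern in $N$.

### 5.4. Discussion

Several explanations of the mismatch were considered in [2]. They included relations among powers of $S$, operator mixing, and a difference between the string theory completion and the ordinary gauge theory. Equation (5.1) shows that in this theory none of them is needed, at any rank or order. The couplings on the two sides are the same, even when $V$ involves traces that are not independent. The cancellation of residual instantons that [8] observed in examples of this theory is complete.

If one wishes to keep a single glueball, the required modification is the integral in (3.4). It extends the validity of the one-cut model from $h-1$ loops to $2h-1$ loops. For $n>2$ we have not found a closed form for the terms of order $\Lambda^{6h}$ and beyond, although (2.7) determines them.

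Our argument depends on having a confined description of the gauge theory. It does not apply as it stands to $SO(N)$ with a symmetric tensor, for which an analogous rule was given in [8].

## Appendix A: the cubic superpotential

The use of theta functions for genus one factorization problems is due to Janik [14]. We use a form in which the one-cut solution appears as a special case.

Let $V'=\lambda+\mu x+\gamma x^2$, $\delta=\mu/\gamma$ and $\xi=x+\delta/2$. Here $K=h+1$. The functions of section 5.3 obey

$$\theta(pw)=\theta(1/w)=-\theta(w)/w,\qquad G(pw)=G(w)+1,\qquad G(1/w)=-G(w),$$

and $\wp(e^u)=u^{-2}+O(u^2)$. For now $c$, $t$ and $p$ are independent, with $|p|<|t|<1$. When no argument is shown, $\theta,G,\wp,\wp'$ are evaluated at $t$. On the torus $w\sim pw$ define

$$\xi=c\,\big[G(w/t)-G(w)+G(t)\big],\qquad y=-\gamma c\;w\partial_w\xi .$$

The function $\xi$ has degree two and is invariant under $w\to t/w$, while $y$ is odd. So $y^2$ is a quartic in $\xi$. The first sheet is the annulus $|t|^{1/2}<|w|<|t/p|^{1/2}$, whose inner and outer boundaries are the first and second cuts.

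Infinity is at $w=1$. Putting $w=e^u$, we find $\xi/c=1/u+\wp u-\frac12\wp'u^2+\cdots$, and hence

$$y=\gamma\big(\xi^2-3c^2\wp+2c^3\wp'/\xi+\cdots\big).$$

Comparing with $y=V'-2S/\xi+\cdots$ gives

$$V'=\gamma(\xi^2-3c^2\wp),\qquad S=-\gamma c^3\wp' .\tag{A.1}$$

We claim that

$$\varphi=\frac Cw\Big(\frac{\theta(w/t)}{\theta(w)}\Big)^K,\qquad C=\gamma\Big(\frac{c\,t\,\eta^2}{\theta}\Big)^K .$$

Indeed, this behaves as $\gamma\xi^K$ at $w=1$, and it winds $h$ times around the first cut and once around the second. Its logarithmic derivative has the required form,

$$\frac{d\varphi}{\varphi}=\gamma\,\big(K\xi-c\,(KG-1)\big)\,\frac{d\xi}y.\tag{A.2}$$

The quasi-periodicity of $\theta$ gives

$$\varphi(e_1)^2=\varphi(w)\varphi(t/w)=C^2t^{-K-1},\qquad \varphi(e_2)^2=\varphi(w)\varphi\big(t/(pw)\big)=\frac p{t^K}\,\varphi(e_1)^2 .$$

By (2.6), the equation for $S_1$ is

$$\kappa^2=\gamma^2\,t^h\,(c\,\eta^2/\theta)^{2K}.\tag{A.3}$$

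The equation for $S_2$ is then $p=t^K$. In the one-cut model this second equation is replaced by $S_2=0$, which is $p=0$.

Write $c=-\delta/L$, with the sign chosen to put the first cut near $x=0$ for small $t$. In the traceful theory $\lambda=0$, and (A.1) gives $L^2=12\wp$.

In the traceless theory, (3.1) requires $\oint_\infty x\,(\omega-dy/y)=0$. By (A.2),

$$\oint_\infty\xi\,(\omega-dy/y)=-c\,(KG-1).\tag{A.4}$$

Setting this equal to $r\delta/2$ gives the second line of (5.5). Equations (A.1), (A.3) and (2.2) now give (5.6), since $\alpha=\gamma^2/\mu^3$.

To obtain (5.7), let $\xi_i=a_i+\delta/2$. Since $W_{\rm dyn}$ is homogeneous of degree $1-r$ in the $\xi_i$, the $F$-flatness conditions imply

$$\gamma\sum_i\big(\xi_i^3-3c^2\wp\,\xi_i\big)=(r-1)W_{\rm dyn}=2(r-1)S .$$

The sum $\sum\xi_i$ is given by (A.4). Substituting both relations into

$$W^{\rm gt}=\gamma\sum_i\Big(\frac{\xi_i^3}3-\frac{\delta^2\xi_i}4+\frac{\delta^3}{12}\Big)+2S$$

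yields (5.7).

At $p=0$ we have

$$\eta=1,\qquad \theta=1-t,\qquad G=\frac{1+t}{2(1-t)},\qquad \wp'=\frac{t(1+t)}{(1-t)^3},\qquad L^2=\frac{Q}{(1-t)^2}.$$

This gives the first two formulas in (3.5). The closed cut is at $w=\infty$, where

$$x-x_2\approx \frac{c(1-t)}w,\qquad y_0\approx\gamma c\,(x-x_2),\qquad \varphi_0\approx \frac{Ct^{-K}}w .$$

Then (3.3), with $\kappa^2=C^2t^{-K-1}$, gives $\sigma_2=\gamma c^3t^h(1-t)^2$. This is the third formula in (3.5).

## Appendix B: the confining superpotential for all N

Add six fundamentals $q$, and form the mesons $M_k=q^TJ\Phi^kq$ for $0\le k<r$. These are antisymmetric $6\times6$ matrices. We use the following result of [3,4].

> The theory confines, and is described by the traces of $\Phi$ and the $M_k$. Its superpotential is $\Lambda_6^{-(N+1)}$ times a nonzero polynomial, where $\Lambda_6$ is the dynamical scale. The polynomial is $SU(6)$ invariant, cubic in the mesons, and of total degree $N-2$ in $A$. Its $F$-flatness conditions hold on the classical moduli space.

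These properties determine the superpotential. Collect the mesons into the polynomial

$$\mathcal M(x)=\Big[P(x)\sum_{k=0}^{r-1}M_k\,x^{-k-1}\Big]_+ ,$$

where $[\ ]_+$ keeps the nonnegative powers of $x$. Passing to the coefficients of $P$ and $\mathcal M$ is an invertible polynomial change of variables.

When the $a_i$ are distinct, the values $\mathcal M_i=\mathcal M(a_i)$ are also coordinates. Classically, $\mathcal M_i$ is $P'(a_i)$ times the meson matrix of the six doublets of the $i$th $SU(2)$. So the $\mathcal M_i$ are independent matrices of rank at most two.

By $SU(6)$ invariance,

$$W=\sum_{i,j,k}c_{ijk}(a)\,\mathcal M_i\wedge\mathcal M_j\wedge\mathcal M_k,$$

with $c_{ijk}$ symmetric. Consider a classical point at which only $\mathcal M_j$ and $\mathcal M_k$ are nonzero, with $j\ne k$ and $\mathcal M_j\wedge\mathcal M_k\ne0$. There $\partial W/\partial\mathcal M_i=0$ forces $c_{ijk}=0$. Only the diagonal terms survive:

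$$W=\sum_ic_i(a)\,{\rm Pf}\,\mathcal M(a_i).$$

Now take $\mathcal M$ block diagonal with monomial entries, so that ${\rm Pf}\,\mathcal M=x^k$. The coefficient of $x^j$ in $\mathcal M$ has degree $r-1-j$ in $A$. It follows that $\sum c_ia_i^k$ is a polynomial in the $a_i$ of degree

$$(2r-2)-(3r-3-k)=k-r+1 .$$

It therefore vanishes for $k<r-1$ and is constant for $k=r-1$. The solution of this Vandermonde system is $c_i\propto1/P'(a_i)$. Absorbing the constant in $\Lambda_6$, we obtain

$$\boxed{\,W_{\rm conf}=-\frac1{\Lambda_6^{N+1}}\oint_\infty\frac{{\rm Pf}\,\mathcal M(x)}{P(x)}\,dx .\,}\tag{B.1}$$

Both sides are polynomials in the fields, so the formula also holds when the $a_i$ coincide.

To remove the fundamentals, add a mass term $\langle m,M_0\rangle=\sum_{a<b}m^{ab}(M_0)_{ab}$ with $m$ invertible. Then

$$W=\oint\frac{\mathcal N(\mathcal M(x))}{P(x)}\,dx,\qquad \mathcal N(M)=\langle m,M\rangle-\Lambda_6^{-(N+1)}\,{\rm Pf}\,M .$$

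The equation of motion for $\mathcal M$ is $\nabla\mathcal N(\mathcal M(x))\equiv0\ ({\rm mod}\ P)$.

The function $\mathcal N$ has exactly two critical points $M_\pm$. To find them, scale $\Lambda_6$ to one and bring $m$ to the standard symplectic form $J_6$. The condition $\nabla{\rm Pf}\,M=J_6$ makes $M$ invertible and proportional to $J_6$, and then gives $M=\pm J_6$. Both points are nondegenerate, since the Hessian of the Pfaffian at $J_6$ has eigenvalue $2$ along $J_6$ and $-1$ in the other fourteen directions. Restoring the scales, the critical values are

$$\mathcal N(M_\pm)=\pm2\kappa,\qquad \kappa^2=\Lambda_6^{N+1}\,{\rm Pf}\,m .$$

By nondegeneracy, the equation of motion says that $\mathcal M\equiv M_\epsilon\ ({\rm mod}\ P)$, with one sign $\epsilon$ at each distinct zero of $P$. Each choice of signs determines $\mathcal M$ uniquely, since $\deg\mathcal M<r$. Substituting back gives (4.1), and there are no other branches.

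For $V=\mu x^2/2$, equation (2.5) has $W^{\rm pert}=0$. So (5.1) gives $W^{\rm gt}=h(\mu^{r-1}\kappa^2)^{1/h}$, which confirms that this $\kappa$ has the normalization (2.2).

## Appendix C: comparison with published series

**Confining superpotential.** For traceless $Sp(8)$, write $O_k={\rm Tr}\,\Phi^k$. Then

$$P=x^4-\tfrac14O_2x^2-\tfrac16O_3x+\tfrac1{32}O_2^2-\tfrac18O_4 .$$

The terms in (B.1) with no $O_k$ are proportional to $M_2^3+6M_1M_2M_3+3M_0M_3^2$, with wedge products understood. In the same normalization, the coefficient of $O_4$ is

$$\tfrac38\big(M_0M_1^2+M_0^2M_2\big)-\tfrac1{32}O_2M_0^3 .$$

Multiplying by $1152$ gives the coefficients $1152,\ 6912,\ 3456,\ 432,\ 432,\ -36$ in appendix C of [2].

**One-cut series.** Equations (3.5)–(3.7) give $w_2=3-N$ in the traceful case and $w_2=-1+4/N$ in the traceless case. For traceful $Sp(4)$ they give $w_3=-1$ and $w_4=353/27$. For traceless $Sp(6)$ they give $w_4=49/54$. All agree with the diagrams of [2].

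For traceless $Sp(8)$, [2] did not reach the order at which the discrepancy appears. We find

$$w_5^{\rm DV}=\tfrac15\,[t^4]\,(1-2t-2t^2)(1+2t)^8=0 .$$

The gauge theory value in [2] is $-1$, so the difference is again one.

**Discrepancy.** Equation (5.4) gives the second coefficients $20$ and $30$ for traceful $Sp(4)$ and $Sp(6)$, and $10$ for traceless $Sp(4)$. These are the values in [2]. For traceful $Sp(4)$ it gives

$$\alpha\,\Delta W=z^3+20z^4+\tfrac{1025}3z^5+\cdots,$$

whereas [2] has $32615/81$ for the last coefficient.

This term can be checked directly. Set $\mu=\gamma=1$ and $a_{1,2}=s\pm d$ in (4.2), with opposite signs $\epsilon$. Eliminating $d$ leaves

$$W=s^2+\tfrac23s^3+3z(1+2s)^{1/3}.$$

With $v=(1+2s)^2$, the remaining equation is $v=1-4z\,v^{-1/3}$, and $\partial_zW=3v^{1/6}$. Lagrange inversion gives

$$W^{\rm gt}=3z-z^2-2z^3-\tfrac{187}{27}z^4-\tfrac{2470}{81}z^5-\cdots .$$

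This agrees with [7]. The last denominator is printed as $27$ in [2]. Using the one-cut coefficient $25205/81$ of [2], the difference at this order is $27675/81=1025/3$, as (5.4) requires.
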